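\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Vb}{\bar V}
\newcommand{\Vt}{\tilde V}
\newcommand{\tht}{\tilde\theta}
\newcommand{\ee}{\mathfrak e}
\newcommand{\pp}{\mathbf p}

\title{A short proof of the vanishing viscosity limit to a planar rarefaction wave with vacuum for the 3-D full compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

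\begin{document}
\maketitle

\begin{abstract}
Hou, Liu, Wang and Xu constructed global solutions of the 3-D full compressible Navier--Stokes equations, with transport coefficients proportional to a power of the temperature, that converge in the inviscid limit to a planar rarefaction wave adjacent to vacuum. We give a short proof of their theorem, with a better rate. In the unknowns $(\log\rho,u,\log\theta)$ all the degeneracies are measured by one large number, and one energy inequality for the difference of two states suffices. The same inequality handles periodic perturbations. Applied to a solution and its translate, it gives the exponential decay of the non-zero mode.
\end{abstract}

\section{Introduction and Main Result}

A viscous, heat-conducting polytropic gas in $\R^3$ obeys
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla p=\e\dv(\theta^\alpha\mathbb S),\\
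(\rho E)_t+\dv(\rho Eu+pu)=\e\dv(\kappa_1\theta^\alpha\nabla\theta+\theta^\alpha\mathbb Su),
\end{cases}
\end{equation}
where $p=R\rho\theta$, $R=\gamma-1>0$, $E=\theta+\frac12|u|^2$ and $\mathbb S=\mu_1(\nabla u+\nabla u^t)+\lambda_1\dv u\,\mathbb I$. The constants satisfy $\alpha,\mu_1,\kappa_1>0$ and $\mu_1+\lambda_1\ge0$. We write $x=(x_1,x')$, $m=\rho u$, $n=\rho\theta$ and $U=(\rho,m,\rho E)$. For $\e=0$, \eqref{NS} is the Euler system.

Fix any right state $(\rho_+,u_{1+},\theta_+)$ with $\rho_+,\theta_+>0$. Put $u_{1-}=u_{1+}-2\sqrt{\gamma\theta_+/R}$ and $w_+=u_{1+}+\sqrt{\gamma R\theta_+}$. The 3-rarefaction curve from the vacuum to this state, parametrized by the characteristic speed $w\in[u_{1-},w_+]$, is
\begin{equation}\label{curve}
u=\Big(u_{1-}+\frac{2(w-u_{1-})}{\gamma+1},0,0\Big),\qquad
\sqrt{\gamma R\theta}=\frac{R(w-u_{1-})}{\gamma+1},\qquad
\rho=\rho_+\Big(\frac{\theta}{\theta_+}\Big)^{1/R}.
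\end{equation}
The planar rarefaction wave with vacuum, $(\rho^r,m^r,n^r)(x_1/t)$, is obtained by taking for $w$ the point of $[u_{1-},w_+]$ nearest to $x_1/t$.

Away from vacuum, the inviscid limit to a rarefaction wave goes back to Xin \cite{Xin}. For three dimensions see \cite{LiWW,FN}, and for the related large-time problem see \cite{LTW,HXY,DHLX}. Huang--Li--Wang \cite{HLW} treated a wave with vacuum for 1-D isentropic flow by cutting it off at a small density. Li--Wang--Wang \cite{LWW} extended this to the 1-D version of \eqref{NS}, and Bian--Wang--Xie \cite{BWX} to 3-D isentropic flow. For \eqref{NS} itself the limit was proved, globally in time, by Hou--Liu--Wang--Xu \cite{HLWX}. The proofs in \cite{LWW,HLWX} estimate the nonlinear terms one by one, in norms with degenerate weights. In \cite{HLWX} this is done three times: for the solution, for its non-zero mode, and for auxiliary periodic solutions. Our purpose is to replace these computations by one short argument.

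We use the same profiles. For small $\nu>0$, let $w_-$ be the value of $w$ at which $\rho=\nu$. The cut-off wave $(\rho^r_\nu,u^r_\nu,\theta^r_\nu)$ corresponds to the point of $[w_-,w_+]$ nearest to $x_1/t$. Following \cite{MN86}, the smooth wave $(\bar\rho,\bar u,\bar\theta)$ is the Euler solution given by \eqref{curve} and
\begin{equation}\label{burgers}
w_t+ww_{x_1}=0,\qquad w(0,x_1)=\frac{w_++w_-}2+\frac{w_+-w_-}2\tanh\frac{x_1}\delta .
\end{equation}
We require only that
\begin{equation}\label{par}
K^{37}\e\le\delta\le K^{-3},\qquad\text{where}\quad K:=\nu^{-\sigma},\quad\sigma:=\gamma+\alpha(\gamma-1).
\end{equation}
Let $0<\ell\le\e$ and $\Omega_\ell=\R\times(\R/\ell\mathbb Z)^2$. Write $V=(\log\rho,u,\log\theta)$, and let $\Vb$, $\bar U$ and $V_\nu^r$ be the corresponding vectors for the two waves.

\begin{Thm}\label{mt}
There are $\nu_0,C>0$, depending only on $\gamma,\alpha,\mu_1,\lambda_1,\kappa_1$ and the right state, with the following property. Assume $\nu\le\nu_0$ and \eqref{par}. Take $V_0=\Vb(0)$, or more generally any initial value, $\ell$-periodic in $x'$, with
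\[
\|(V_0-\Vb(0))(\e\,\cdot)\|_{H^3(\R\times(0,1)^2)}\le K^{-6}.
\]
Then \eqref{NS} has a global solution with $\rho,\theta>0$, which is $C^\infty$ if $V_0-\Vb(0)\in H^\infty(\Omega_\ell)$. It satisfies
\begin{equation}\label{reg}
\begin{cases}
(\rho-\rho^r_\nu,m-m^r_\nu,n-n^r_\nu)\in C([0,\infty);L^2(\Omega_\ell)),\\
\nabla(\rho,m,n)\in C([0,\infty);H^2(\Omega_\ell)),\\
\nabla^3(u,\theta)\in L^2(0,\infty;L^2(\Omega_\ell)),
\end{cases}
\end{equation}
and, for every $h>0$,
\begin{equation}\label{rate}
\sup_{t\ge h}\big\|(\rho,m,n)(t,x)-(\rho^r,m^r,n^r)(x_1/t)\big\|_{L^\infty(\R^3)}\le C(1+h^{-1/2})\,\nu .
\end{equation}
For all sufficiently small $\e$ one may choose
\begin{equation}\label{choice}
\nu=\e^{Za}|\log\e|,\quad\delta=\e^a,\qquad a=\frac{\alpha+1}{9\gamma(\alpha+2)-3},\quad Z=\frac1{4(\alpha+1)\gamma},
\end{equation}
which gives the rate of \cite[Theorem 1.1]{HLWX}. One may also choose $\nu=\e^{1/(40\sigma)}$ and $\delta=\e^{3/40}$, and $1/(40\sigma)\ge\frac32Za$.
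\end{Thm}

\begin{Thm}\label{mt1}
Assume $\nu\le\nu_0$ and \eqref{par}. Let $\pp:\R^3\to\R^5$ be $\ell$-periodic in each variable, with mean zero and $\|\pp(\e\,\cdot)\|_{H^4((0,1)^3)}\le\e^2$. Then \eqref{NS} with $U(0)=\bar U(0)+\pp$ has a unique global solution, $\ell$-periodic in $x'$, such that
\begin{equation}\label{reg1}
\begin{cases}
(\rho-\tilde\rho,u-\tilde u,\theta-\tht)\in C([0,\infty);H^3(\Omega_\ell)),\\
\nabla(\rho-\tilde\rho)\in L^2(0,\infty;H^2(\Omega_\ell)),\quad
\nabla(u-\tilde u,\theta-\tht)\in L^2(0,\infty;H^3(\Omega_\ell)).
\end{cases}
\end{equation}
Here $(\tilde\rho,\tilde u,\tht)$ is the ansatz of Section \ref{sec-ans}. The solution satisfies \eqref{rate}, as well as
\begin{gather}
\|(\rho,u,\theta)(t)-(\rho^r_\nu,u^r_\nu,\theta^r_\nu)(x_1/t)\|_{W^{1,\infty}(\R^3)}\to0\quad\text{as }t\to\infty,\label{long}\\
\Big\|(\rho,u,\theta)(t)-\ell^{-2}\int_{[0,\ell]^2}(\rho,u,\theta)(t)\,dx'\Big\|_{L^\infty(\R^3)}\le\sqrt\e\,e^{-t/\sqrt\e}\quad\text{for }t\ge0.\label{nonzero}
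\end{gather}
\end{Thm}

\begin{Rem}
In \cite{HLWX} the spaces in \eqref{reg} are printed over $\R^3$, and \eqref{reg} and \eqref{long} are printed with the vacuum wave. Both points need the correction made above. Over $\R^3$, no function has both $\rho-\rho^r\in L^2$ and $\nabla\rho\in L^2$, because $\rho^r$ is non-constant and independent of $x'$. Also, the solutions constructed there have density close to $\nu$, not $0$, near $x_1=-\infty$. The estimates of \cite{HLWX} are carried out on $\Omega_\ell$ around the cut-off profile. The limit \eqref{rate} needs no correction: it is on $\R^3$ and refers to the true vacuum wave.
\end{Rem}

\begin{Rem}
Theorem 1.2 of \cite{HLWX} takes $\ell=\e^b$ and $\|\pp\|_{H^5([0,\ell]^3)}=O(\e^{20})$, and its proof fixes $b\in[1,13/12)$. Our norm of $\pp$ is then $O(\e^{20-3b/2})$, so every $b\in[1,12)$ is covered. The bound \eqref{nonzero} improves their $O(\e^{1/3})\exp(-\e^{n_2}t)$, $n_2>1$. For planar solutions, \cite{LWW} obtains the exponent $1/(18\gamma+12\alpha(\gamma-1))$, which is better than ours. We do not use that result, and we have not optimized the powers of $K$.
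\end{Rem}

The proof rests on three observations. First, differentiating a monomial $\rho^i\theta^j$ with respect to $\log\rho$ or $\log\theta$ does not change its size. So all coefficients of the system for $V$, and all their derivatives, are $O(K)$, and one product inequality bounds all the nonlinear terms. Second, a function with a short period also has a period of order one. So no inequalities adapted to thin domains are needed. Third, the energy inequality (Proposition \ref{ape}) holds for an arbitrary slowly varying comparison state. Comparison with the smooth wave proves Theorem \ref{mt}. Comparison with a constant and with a translate of the solution gives the rest.

The tools themselves are known. The cut-off and the scaling come from \cite{Xin,HLW,LWW}. The relative entropy method is that of \cite{Daf}, and the sign in \eqref{sign} is classical and is also used in \cite{LWW}. The cross term that dissipates the density is due to Matsumura--Nishida and Kawashima \cite{MN80,Kaw}; see \cite{MZ} for its use around a non-constant wave. The gluing of two periodic solutions follows \cite{HXY,HLWX}. Apart from Sobolev-type inequalities, we quote only the classical local existence theorem.

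\smallskip\noindent\textbf{Notation.} The constants $c,C$, and those in $\lesssim$ and $O(\cdot)$, depend only on the quantities listed in Theorem \ref{mt} and on the number of derivatives taken. We take $\nu_0$ small, so that $K$ exceeds any such constant. We write $\|\cdot\|$ and $\|\cdot\|_k$ for the $L^2$ and $H^k$ norms, and $[g]_k$ for the supremum of $\|g\|_{H^k(\mathcal Q)}$ over unit cubes $\mathcal Q$.

\section{Preliminaries}

\subsection{Logarithmic unknowns}

From now on we use the variables $\tau=t/\e$ and $y=x/\e$, and we put $L=\delta/\e$. By \eqref{par},
\[
K^{37}\le L\le\e^{-1},\qquad\e\le K^{-40}.
\]
Some integer multiple of the period $\ell/\e$ lies in $[1,2]$. Let $\T$ be the circle of that length. We solve the equations on $\Omega=\R\times\T^2$ (or $\T^3$), where the Sobolev and Poincar\'e constants are uniform. By uniqueness, the solutions retain the shorter period of their data.

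Write $V=(q,u,s)$ and $v=(u,s)$, and let a dot denote $\p_\tau+u\cdot\nabla$. Set $B=\theta^\alpha/\rho$ and $\mathbb L=\mu_1\Delta+(\mu_1+\lambda_1)\nabla\dv$. Then \eqref{NS} becomes
\begin{equation}\label{log}
\begin{cases}
\dot q+\dv u=0,\\
\dot u+R\theta\nabla(q+s)=B\,(\mathbb Lu+\alpha\mathbb S\nabla s),\\
\dot s+R\dv u=B\,\big(\kappa_1\Delta s+(1+\alpha)\kappa_1|\nabla s|^2+\theta^{-1}\mathbb S:\nabla u\big).
\end{cases}
\end{equation}
With $\Lambda v=(0,\mathbb Lu,\kappa_1\Delta s)$ and a symmetric bilinear map $Q(V)$, we abbreviate this to
\[
\N(V):=V_\tau+A(V)\nabla V-B(V)\Lambda v-Q(V)(\nabla v,\nabla v)=0 .
\]
On the cut-off wave $\rho\theta^{1+\alpha}\gtrsim\nu^\sigma=K^{-1}$. So, for a suitable constant $C_0$, every $V$ within distance $1$ of its range lies in the set
\[
\mathcal R=\{V:\ \rho,\theta,|u|\le C_0,\ \ \rho\theta^{1+\alpha}\ge(C_0K)^{-1}\},
\]
which is convex in $V$. On $\mathcal R$,
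\begin{equation}\label{coef}
A,\ U,\ n,\ \theta=O(1),\qquad \theta^{-1},\ B,\ B^{-1},\ \theta^{-1}B,\ Q=O(K),
\end{equation}
and \emph{the same bounds hold for their derivatives of every order with respect to $V$}.

\subsection{Rarefaction wave}

Let $V_\pm$ be the end states of $\Vb$, and let $\bar f=\N(\Vb)$.

\begin{Lem}\label{wave}
We have $\p_1\bar u_1>0$ and $\p_1\bar\theta=\sqrt{R\bar\theta/\gamma}\;\p_1\bar u_1$. For each $j\ge1$, with norms over $\R$,
\begin{gather}
\|\p_1^j\Vb\|_{L^\infty}+\|\p_1^{j+1}\Vb\|_{L^1}+\|\p_1\Vb\|_{L^2}^2\lesssim\frac K{L+\tau},\qquad
\|\bar f\|_{W^{j,1}}\lesssim\frac{K^2}{L+\tau},\label{w1}\\
\|\Vb-V^r_\nu\|_{L^\infty}^2\lesssim KL/\tau,\qquad
\|\Vb-V_\pm\|_{H^j(\pm y_1>0)}^2\lesssim K(L+\tau).\label{w2}
\end{gather}
\end{Lem}

\begin{proof}
Along characteristics, $w=w_0(\xi)$ and $y_1=\xi+\tau w_0(\xi)$. The function $g=w_0'$ is comparable to $z=L^{-1}e^{-2|\xi|/L}$, and $|g^{(j)}|\lesssim g/L$ for $j\ge1$. Put $J=1+\tau g$, so that $\p_1=J^{-1}\p_\xi$. Then $0<\p_1w=g/J\lesssim(L+\tau)^{-1}$ and $\|\p_1w\|_{L^1}\lesssim1$. Next, $\p_1^2w=g'/J^3$, and further differentiation gives $|\p_1^jw|\lesssim g/(LJ^3)$ for $j\ge2$. Hence
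\[
\|\p_1^jw\|_{L^1}\lesssim\int\frac{g\,d\xi}{LJ^2}\lesssim\int_0^{1/L}\frac{dz}{(1+\tau z)^2}=\frac1{L+\tau}\qquad(j\ge2),
\]
and the same bound follows in $L^\infty$.

The first assertion now follows from \eqref{curve}. Also by \eqref{curve}, the $i$-th derivative of $\Vb$ with respect to $w$ is $O(\bar\theta^{-i/2})=O(K^{i/2})$. Since $K\le L$, the chain rule gives the first part of \eqref{w1}. The second part follows from \eqref{coef}, because $\bar f=-B\Lambda\bar v-Q(\nabla\bar v,\nabla\bar v)$.

Since $y_1/\tau=w+\xi/\tau$, the projection of $y_1/\tau$ on $[w_-,w_+]$ differs from $w$ by at most
\[
\min\{|\xi|/\tau,\ Ce^{-2|\xi|/L}\}\lesssim(L/\tau)^{1/2}.
\]
Finally, $|y_1-\xi|\lesssim\tau$ gives $\int_{\pm y_1>0}|w-w_\pm|^2dy_1\lesssim L+\tau$. These two bounds and \eqref{w1} yield \eqref{w2}.
\end{proof}

\subsection{Product inequalities}

On a unit cube, $H^2\subset L^\infty$ and $H^1\subset L^4$. By Leibniz' rule, $H^i\cdot H^j\subset H^l$ there whenever $0\le l\le\min(i,j)$ and $i+j\ge l+2$. For such integers we therefore have
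\begin{equation}\label{prod}
[gh]_l\lesssim[g]_i[h]_j,\qquad\|gh\|_l\lesssim[g]_i\|h\|_j .
\end{equation}
Suppose that $V$ has values in $\mathcal R$ and $[\nabla V]_j\le1$ for some $j\ge2$. If a function $b$ and its derivatives are $O(M)$ on $\mathcal R$, then $\nabla b(V)=b'(V)\nabla V$ and induction give
\begin{equation}\label{comp}
[b(V)]_{j+1}\lesssim M,\qquad[\nabla b(V)]_j\lesssim M[\nabla V]_j .
\end{equation}
For a source term $f=(f_0,f_1,f_2)$ in \eqref{log} we use the norm $\|f\|_{k,*}=\|f_0\|_k+\|(f_1,f_2)\|_{k-1}$.

\subsection{Ansatz}\label{sec-ans}

The ansatz $(\tilde\rho,\tilde u,\tht)$ is the state with logarithmic unknowns $\Vb+P$. For Theorem \ref{mt} we take $P=0$, and the next lemma is not needed. Put $\ee(\tau)=\e\exp(-\tau/K^6)$.

\begin{Lem}\label{ans}
Under the assumptions of Theorem \ref{mt1} there is a function $P$, continuous in $\tau$ for the norm $[\cdot]_4$, such that $\|(V-\Vb-P)(0)\|_3\le\e$ and
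\begin{equation}\label{P}
[P]_4\le\ee,\qquad\|\N(Y+P)-\N(Y)\|_{k,*}\le\ee
\end{equation}
for $k\in\{2,3\}$ and every $Y$ with $\|Y-\Vb\|_{k+1}\le K^{-5}$.
\end{Lem}

The proof is in the appendix. Note that \eqref{P} is trivial for $P=0$.

\section{Vanishing Viscosity Limit}

\subsection{The perturbation system}

Let $\N(V)=0$. In this subsection and the next, $\Vt$ is an \emph{arbitrary} comparison state and $f=\N(\Vt)$. Write
\[
W=V-\Vt=(\phi,\psi,\zeta),\qquad\omega=(\psi,\zeta).
\]
Subtracting the two systems gives
\begin{equation}\label{pert}
\begin{cases}
\dot\phi+\dv\psi=-\psi\cdot\nabla\tilde q-f_0,\\
\dot\psi+R\theta\nabla(\phi+\zeta)-B\mathbb L\psi=-\psi\cdot\nabla\tilde u-R(\theta-\tht)\nabla(\tilde q+\tilde s)+g_1-f_1,\\
\dot\zeta+R\dv\psi-\kappa_1B\Delta\zeta=-\psi\cdot\nabla\tilde s+g_2-f_2,
\end{cases}
\end{equation}
where $B=B(V)$ and $g=(0,g_1,g_2)$ is
\begin{equation}\label{g}
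g=(B(V)-B(\Vt))\Lambda\tilde v+(Q(V)-Q(\Vt))(\nabla\tilde v,\nabla\tilde v)+Q(V)(\nabla\omega,\nabla v+\nabla\tilde v).
\end{equation}
The solution space is
\[
\mathcal A_k(T)=\{W\in C([0,T];H^k(\Omega)):\ \nabla\omega\in L^2(0,T;H^k(\Omega))\}.
\]

We use the local theory of hyperbolic--parabolic systems \cite{VH,Kaw} in its usual form. \emph{Let $k\ge3$. Suppose that $\Vt$ is bounded, and that $\nabla\Vt$ and $f$ are bounded and continuous in $\tau$ for the norms $[\cdot]_k$ and $\|\cdot\|_{k,*}$. Then each $W(0)\in H^k$ gives a unique solution of \eqref{pert} in some $\mathcal A_k(T)$. It can be continued as long as $\|W\|_k$ stays bounded, and it retains any higher Sobolev regularity of the data.} A non-constant $\Vt$ enters the standard iteration only through the multiplier bounds \eqref{prod}. As usual, top-order energy identities are justified by mollification.

\subsection{A priori estimates}

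Let $\Phi(z)=e^z-1-z$ and $\Pi=R\Phi(-\phi)+\Phi(\zeta)$. Define
\begin{equation}\label{G}
G=(\psi\cdot\nabla\tilde u)\cdot\psi+R\tht\,\Pi\dv\tilde u+(\zeta-R\phi)\,\psi\cdot\nabla\tht,\qquad G^-=\max(-G,0).
\end{equation}

\begin{Prop}\label{ape}
There is $c_0>0$ such that the following holds on $\Omega=\R\times\T^2$ and on $\Omega=\T^3$. Let $k\in\{2,3,4\}$ and $k'=\max(k-1,2)$. Suppose that $V,\Vt$ take values in $\mathcal R$, that $W\in\mathcal A_k(T)$, and that on $[0,T]$
\begin{equation}\label{small}
\|W\|_{L^\infty}+[\nabla V]_{k'}+[\nabla\Vt]_k\le\vartheta:=c_0K^{-4}.
\end{equation}
Put $\D=\|\nabla\phi\|_{k-1}^2+\|\nabla\omega\|_k^2$. Then there is a functional $\F$ with $\|W\|_k^2\lesssim\F\lesssim K\|W\|_k^2$ and
\begin{equation}\label{main}
\F'+cK^{-2}\D\lesssim K^6[\nabla\Vt]_k^2\|W\|^2+K^4\|f\|_{k,*}^2
+K\int_\Omega\big(G^-+K|\nabla^2\Vt||W|^2+|f||W|\big).
\end{equation}
\end{Prop}

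\begin{proof}
\textbf{Step 1. Relative entropy.} Let $\eta=\frac12|\psi|^2+\tht\Pi$ and $\mathcal E=\int\rho\eta$. Then $K^{-1}\|W\|^2\lesssim\mathcal E\lesssim\|W\|^2$ and $\mathcal E'=\int\rho\dot\eta$, where
\[
\rho\dot\eta=R\tht(\rho-\tilde\rho)\dot\phi+\rho\psi\cdot\dot\psi+\rho(\theta-\tht)\dot\zeta+\rho\tht\Pi\,\dot{\tilde s}.
\]
Insert \eqref{pert} and
\[
\dot{\tilde s}=-R\dv\tilde u+\psi\cdot\nabla\tilde s+O(K|\nabla^2\Vt|+K|\nabla\Vt|^2+|f|).
\]
The terms with $\dv\psi$ add up to $-(p-\tilde p)\dv\psi$. The pressure terms in $\rho\psi\cdot\dot\psi$ equal
\[
-\psi\cdot\nabla(p-\tilde p)+R\tht(\rho-\tilde\rho)\,\psi\cdot\nabla(\tilde q+\tilde s).
\]
Thus $\psi\cdot\nabla\tilde q$ cancels, and $\rho\tht\,\psi\cdot\nabla\tilde s$ has the coefficient $R(1-e^{-\phi})-(e^\zeta-1)+\Pi=R\phi-\zeta$. Bounding $g$ by \eqref{coef}, we find
\[
\rho\dot\eta+\dv((p-\tilde p)\psi)+\rho G=\theta^\alpha\psi\cdot\mathbb L\psi+\kappa_1\theta^{1+\alpha}(1-e^{-\zeta})\Delta\zeta+O(\mathfrak r),
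\]
with
\[
\mathfrak r=K|W||\nabla\omega|(|\nabla\omega|+|\nabla\Vt|)+K|W|^2(|\nabla^2\Vt|+|\nabla\Vt|^2)+|f||W|.
\]
After integration by parts, the two second-order terms contribute at most $-cK^{-1}\|\nabla\omega\|^2+C\int\mathfrak r$. Since $K|W|\le c_0K^{-1}$, Young's inequality gives, for small $c_0$,
\begin{equation}\label{s1}
\mathcal E'+cK^{-1}\|\nabla\omega\|^2\lesssim K^3[\nabla\Vt]_k^2\|W\|^2+\int\big(G^-+K|\nabla^2\Vt||W|^2+|f||W|\big).
\end{equation}

\textbf{Step 2. The nonlinear terms.} Let $F$ be the right side of \eqref{pert}, and put
\[
\Gamma=K\vartheta\D^{1/2}+K[\nabla\Vt]_k\|W\|+\|f\|_{k,*}.
\]
For each coefficient $b$ in \eqref{coef} we have $b(V)-b(\Vt)=\int_0^1b'(\Vt+zW)\,dz\,W$. By \eqref{prod} and \eqref{comp}, this is $O(K\|W\|_k)$ in $H^k$. A second use of \eqref{prod} gives
\[
\|F\|_{k,*}\lesssim K[\nabla\Vt]_k\|W\|_k+K\vartheta\|\nabla\omega\|_{k-1}+\|f\|_{k,*}\lesssim\Gamma .
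\]
For $|\beta|\le k$, the derivative $W_\beta=\p^\beta W$ solves \eqref{pert} with right side $\p^\beta F+\mathcal C_\beta$, where
\[
\mathcal C_\beta=-[\p^\beta,A(V)]\nabla W+[\p^\beta,B(V)]\Lambda\omega .
\]
This is a sum of terms $\nabla^{i+1}A(V)\,\nabla^{j+1}W$ and $\nabla^{i+1}B(V)\,\nabla^{j+2}\omega$ with $i+j\le k-1$. Apply \eqref{prod} with $l=0$ and the indices $k'-i$ and $k-1-j$, whose sum is at least $2$. With \eqref{comp}, this gives $\|\mathcal C_\beta\|\lesssim K\vartheta\D^{1/2}\le\Gamma$.

\textbf{Step 3. Derivatives.} For $1\le|\beta|\le k$ put
\[
X_\beta=\int\big(R\phi_\beta^2+\theta^{-1}|\psi_\beta|^2+\zeta_\beta^2\big),\qquad
D_\beta=\int B\big(\theta^{-1}|\nabla\psi_\beta|^2+|\nabla\zeta_\beta|^2\big)\gtrsim K^{-1}\|\nabla\omega_\beta\|^2 .
\]
Test the system for $W_\beta$ with $(R\phi_\beta,\theta^{-1}\psi_\beta,\zeta_\beta)$. The acoustic terms add up to $R\dv((\phi_\beta+\zeta_\beta)\psi_\beta)$ and drop out.

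Integrating the transport and viscous terms by parts produces the factors $\dv u$, $\theta^{-1}\dv u$, $\nabla B$ and $\nabla(\theta^{-1}B)$, which are $O(K\vartheta)$ in $L^\infty$. It also produces $\int\theta^{-1}\dot s|\psi_\beta|^2$, and $[\theta^{-1}\dot s]_1\lesssim K^2\vartheta$ by \eqref{log}. By \eqref{prod}, these errors total $O(K^2\vartheta\D)$.

On the right side, move one derivative from the last two components of $\p^\beta F$ to the test function. Step 2 then bounds that side by $CK\Gamma\D^{1/2}$. Therefore
\begin{equation}\label{s3}
X_\beta'+cD_\beta\lesssim K\Gamma\D^{1/2}.
\end{equation}

\textbf{Step 4. The density.} For $|\beta|\le k-1$ put $I_\beta=\int\psi_\beta\cdot\nabla\phi_\beta$. Then
\[
I_\beta'=\int(\p_\tau\psi_\beta\cdot\nabla\phi_\beta-\p_\tau\phi_\beta\dv\psi_\beta).
\]
Substitute the equations, and use $|u|\lesssim1$, Young's inequality and $K^{-1}\lesssim B\lesssim K$:
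\begin{equation}\label{s4}
\begin{aligned}
I_\beta'+\frac R2\int\theta|\nabla\phi_\beta|^2
&\lesssim\int\big(\theta^{-1}|\nabla\psi_\beta|^2+|\nabla\zeta_\beta|^2+\theta^{-1}B^2|\nabla^2\psi_\beta|^2\big)+\Gamma\D^{1/2}\\
&\lesssim K\Big(\|\nabla\omega\|^2+\sum_{1\le|\beta'|\le k}D_{\beta'}\Big)+\Gamma\D^{1/2}.
\end{aligned}
\end{equation}

Finally, with $c_1$ small and $C_1$ large, set
\[
\F=C_1K\mathcal E+\sum_{1\le|\beta|\le k}X_\beta+c_1K^{-1}\sum_{|\beta|\le k-1}I_\beta .
\]
This functional has the stated size. Add \eqref{s1}, \eqref{s3} and \eqref{s4} with the same weights. The terms $\|\nabla\omega\|^2$ and $D_{\beta'}$ in \eqref{s4} are absorbed. The remaining dissipation is at least $cK^{-2}\D$, because $\theta\gtrsim K^{-1}$. Moreover,
\[
K\Gamma\D^{1/2}=c_0K^{-2}\D+\big(K^3[\nabla\Vt]_k\|W\|+K^2\|f\|_{k,*}\big)(K^{-2}\D)^{1/2}.
\]
Taking $c_0$ small and using Young's inequality, we obtain \eqref{main}.
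\end{proof}

\subsection{Proof of Theorem \ref{mt}}\label{sec-proof}

Let $\Vt=\Vb+P$, $k=3$ and $\|W(0)\|_3\lesssim K^{-6}$. Only $P=0$ is needed for Theorem \ref{mt}. For later use we allow any $P$ as in Lemma \ref{ans}.

\emph{The sign of $G$.} For $|z|\le1$ we have $\Phi(z)\ge z^2/4$. So $|W|\le1$ implies $(\zeta-R\phi)^2\le\gamma(\zeta^2+R\phi^2)\le4\gamma\Pi$. If $P=0$, Lemma \ref{wave} gives
\begin{equation}\label{sign}
G=\p_1\bar u_1\Big(\psi_1^2+R\bar\theta\Pi+\sqrt{R\bar\theta/\gamma}\,(\zeta-R\phi)\psi_1\Big)
\ge\p_1\bar u_1\Big(|\psi_1|-\sqrt{R\bar\theta\Pi}\Big)^2\ge0 .
\end{equation}
Adding $P$ changes the coefficients in \eqref{G} by $O(\ee)$. So in general $G^-\lesssim\ee|W|^2$.

\emph{Global existence.} Suppose that $\|W\|_3\le K^{-5}$ on $[0,T]$. By \eqref{w1} and \eqref{P},
\[
[\nabla\Vt]_3\lesssim\frac K{L+\tau}+\ee,\qquad\|\bar f\|_3\lesssim\frac{K^2}{L+\tau},\qquad\|f-\bar f\|_{3,*}\le\ee .
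\]
Hence \eqref{small} holds, and \eqref{main} gives
\[
\F'+cK^{-2}\D\lesssim\frac{K^8}{(L+\tau)^2}+K^2\ee+K\int\big(K|\p_1^2\Vb|+|\bar f|\big)|W| .
\]
The bracket depends only on $y_1$, and its $L^1(\R)$ norm is $O(K^2/(L+\tau))$. Also,
\begin{equation}\label{agmon}
\sup_{y_1}\int_{\T^2}|W|^2dy'\le2\|W\|\|\p_1W\|\le2K^{-5}\D^{1/2}.
\end{equation}
So the last term is at most $CK(L+\tau)^{-1}(K^{-2}\D)^{1/4}$. By Young's inequality it can be absorbed at the cost of $CK^{4/3}(L+\tau)^{-4/3}$. Integration in time yields
\begin{equation}\label{glob}
\sup_{[0,T]}\|W\|_3^2+K^{-2}\int_0^T\D\,d\tau\lesssim K^{-11}+K^8L^{-1}+K^8\e+K^{4/3}L^{-1/3}\lesssim K^{-11}.
\end{equation}
For large $K$ this gives $\|W\|_3\le\frac12K^{-5}$. By continuity, the solution is global and \eqref{glob} holds with $T=\infty$.

\emph{Regularity.} We have $\nabla(\theta-\tht)=\theta\nabla\zeta+(\theta-\tht)\nabla\tilde s$, and likewise for $\rho$. Since $[\nabla\Vt]_3\in L^2(0,\infty)$, \eqref{glob} and \eqref{prod} imply \eqref{reg1}. For $P=0$ this gives \eqref{reg}, because the smooth wave itself satisfies \eqref{reg} by Lemma \ref{wave}.

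\emph{The rate.} By \eqref{glob}, \eqref{w2} and \eqref{par},
\[
|V-V^r_\nu|\lesssim K^{-5}+(K\delta/t)^{1/2}\le\nu(1+t^{-1/2}).
\]
By \eqref{coef}, the same bound holds for $(\rho,m,n)-(\rho^r_\nu,m^r_\nu,n^r_\nu)$. The cut-off wave and the vacuum wave differ only where both densities are at most $\nu$. There $(\rho,m,n)=O(\nu)$ for both. This proves \eqref{rate}.

\emph{The parameters.} The choice $\nu=\e^{1/(40\sigma)}$, $\delta=\e^{3/40}$ gives equality in \eqref{par}. For \eqref{choice}, note that $a\le1/9$ and $Z\sigma\le1/4$. Since $\gamma^2\ge4(\gamma-1)$,
\[
\frac1{Za}=36\gamma^2\alpha+72\gamma^2-12\gamma\ge144\alpha(\gamma-1)+60\gamma\ge60\sigma .
\]
For small $\e$ we have $K\le\e^{-Za\sigma}$. Hence $K^{37}\e\le\e^{23/60}\le\e^a\le\e^{3a/4}\le K^{-3}$, which is \eqref{par}. The proof of Theorem \ref{mt} is complete.\qed

\section{Exponential Decay Rate}

\textbf{Proof of Theorem \ref{mt1}.} By Lemma \ref{ans}, Section \ref{sec-proof} applies to $W=V-\Vb-P$. It gives the global solution, \eqref{reg1}, \eqref{rate} and \eqref{glob}.

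For fixed $\e$, the function $\|\nabla W\|^2$ is integrable in time. Its derivative is bounded, because \eqref{pert} bounds $W_\tau$ in $H^1$. So it tends to zero, and then $[W]_0\to0$ by \eqref{agmon}. Interpolation on unit cubes gives
\[
\|W\|_{W^{1,\infty}}\lesssim[W]_0^{1/6}[W]_3^{5/6}\to0 .
\]
The functions $P$, $\nabla P$, $\Vb-V^r_\nu$, $\nabla\Vb$ and $\nabla V^r_\nu$ also tend to zero uniformly. This proves \eqref{long}.

For \eqref{nonzero}, let a superscript $z$ denote translation by a transverse vector $z=(0,z')$. Put $Y=V-P=\Vb+W$. We apply Proposition \ref{ape} with $k=2$ and the comparison state $\hat V=Y^z+P$. The difference is $\hat W=V-\hat V=W-W^z$, and the left side of \eqref{small} is $O(K^{-5})$. Since $\N(Y+P)=0$ and $\N$ commutes with translations,
\[
\N(\hat V)=\big(\N(Y^z+P)-\N(Y^z)\big)-\big(\N(Y+P)-\N(Y)\big)^z .
\]
Thus $\|\N(\hat V)\|_{2,*}\le2\ee$ by \eqref{P}.

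Let $\F,\D,G$ now refer to $\hat W$. This function has mean zero on every cross-section, so Poincar\'e's inequality gives $\|\hat W\|_2^2\lesssim\D$. Since $[\nabla\hat V]_2\lesssim K^{-5}$, \eqref{G} and \eqref{prod} give
\[
\int\big(G^-+|\nabla^2\hat V||\hat W|^2\big)\lesssim K^{-5}\D .
\]
The right side of \eqref{main} is therefore $O(K^{-3}\D+K^4\ee^2+K\ee\D^{1/2})$. Using Young's inequality and $\F\lesssim K\D$, we get
\[
\F'+cK^{-3}\F\lesssim K^4\ee^2,\qquad\F(0)\lesssim K\e^2 .
\]
Hence $\F\lesssim K^7\ee^2$, and $|V-V^z|\le|\hat W|+|P-P^z|\lesssim K^4\ee$. The same bound holds for $(\rho,u,\theta)-(\rho,u,\theta)^z$. Averaging over $z'$ proves \eqref{nonzero}, because $K^4\e\le\e^{9/10}$ and $\tau/K^6\ge t/\sqrt\e$.\qed

\subsection{Appendix: Proof of Lemma \ref{ans}}

Let $H(V,\pp)$ be the change in $V$ caused by adding $\pp$ to the conserved variables. By the formulas $u=m/\rho$ and $n=\rho E-|m|^2/(2\rho)$, it is a fixed function of $u$, $\theta$ and $\pp/(\rho\theta)$. This function is smooth, up to $\theta=0$, when the last argument is small. So $H(V,0)=0$, and the derivatives of $H$ of order $j$ are $O(K^j)$ for $V\in\mathcal R$ and $|\pp|\le c/K$.

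\textbf{Step 1. Periodic solutions.} Let $V_\pm+P_\pm$ solve \eqref{log} on $\T^3$ with $P_\pm(0)=H(V_\pm,\pp)$. Then $\|P_\pm(0)\|_4\lesssim K^4\e^2$. Apply Proposition \ref{ape} with $k=4$ and the constant comparison state $V_\pm$. As long as $\|P_\pm\|_4\le K^{-5}$, it gives
\[
\F'+cK^{-2}\D\le0 .
\]
So $\|P_\pm\|_4\lesssim K^5\e^2$, and the solution is global.

Its conserved variables $U$ keep their mean $U_\pm=U(V_\pm)$, and $P_\pm=H(V_\pm,U-U_\pm)$. By Poincar\'e's inequality,
\[
\|P_\pm\|\lesssim K\|U-U_\pm\|\lesssim K\|\nabla U\|\lesssim K\|\nabla P_\pm\| .
\]
Thus $\F\lesssim K^3\D$ and $\F'+cK^{-5}\F\le0$. For large $K$ it follows that
\begin{equation}\label{per}
\|P_\pm(\tau)\|_4\lesssim K^5\e^2e^{-2\tau/K^6}=K^5\ee^2 .
\end{equation}

\textbf{Step 2. Gluing.} Fix a smooth $\chi(y_1)$ that equals $0$ for $y_1\le-1$ and $1$ for $y_1\ge1$. Define
\[
P=(1-\chi)P_-+\chi P_+ .
\]
Then $[P]_4\le\ee$ by \eqref{per}.

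Write $\N=\p_\tau+N$, and let $\mathcal Q$ be a unit cube. Consider the convex set of $\mathcal R$-valued $V\in H^{k+1}(\mathcal Q)$ with $\|\nabla V\|_{H^k(\mathcal Q)}\le1$. By \eqref{coef}, \eqref{prod} and \eqref{comp}, $N$ maps this set into $H^k(\mathcal Q)\times H^{k-1}(\mathcal Q)^4$, and its first and second differentials are $O(K)$.

Now $\p_\tau P_\pm=N(V_\pm)-N(V_\pm+P_\pm)$. So on cubes in $|y_1|\le1$, the norm of $\N(Y+P)-\N(Y)$ is $O(K^6\ee^2)$. On cubes in $\pm y_1\ge1$, this function is the second difference
\[
N(Y+P_\pm)-N(Y)-N(V_\pm+P_\pm)+N(V_\pm),
\]
whose norm is $O(K^6\ee^2\|Y-V_\pm\|_{H^{k+1}(\mathcal Q)})$. Sum the squares over the cubes, and use \eqref{w2} and $L+\tau\le\e^{-1}e^{\tau/K^6}$. We obtain
\[
\|\N(Y+P)-\N(Y)\|_{k,*}\lesssim K^7(L+\tau)^{1/2}\ee^2\le K^7\e^{1/2}\,\ee\le K^{-13}\ee .
\]
This proves \eqref{P}.

At $\tau=0$, the function $V-\Vb-P$ is $O(K^4\e^2)$ in $H^3(|y_1|\le1)$. For $\pm y_1\ge1$ it equals $H(\Vb,\pp)-H(V_\pm,\pp)$. This is again a second difference, since $H(\cdot,0)=0$. Its $H^3(\mathcal Q)$ norm is $O(K^5\e^2\|\Vb-V_\pm\|_{H^3(\mathcal Q)})$. Hence
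\[
\|(V-\Vb-P)(0)\|_3\lesssim K^6\e^{3/2}\le K^{-14}\e,
\]
and the lemma follows.\qed

\begin{Rem}
The ansatz of \cite{HLWX} glues the same two periodic solutions in conserved variables, with weights that are affine functions of $\bar U$. For $\pm y_1\ge1$, its difference from ours is a smooth function of $(\Vb,P_-,P_+)$ that vanishes when $\Vb=V_\pm$ and when $P_-=P_+=0$. By \eqref{w2} and \eqref{per}, the difference decays exponentially in $H^4(\Omega)$. So \eqref{reg1} holds with either ansatz.
\end{Rem}

\end{document}
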